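\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsthm,amsfonts,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{stat}{Statement}
\newtheorem{lemma}{Lemma}
\newdefinition{defi}{Definition}
\newdefinition{remark}{Remark}
\biboptions{sort,compress}

\newcommand{\Sd}{\mathbb{S}^{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hg}{\mathbb{H}^{(\frac d2,\gamma)}}
\newcommand{\wce}{\mathrm{wce}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\begin{frontmatter}

\title{Two-term asymptotics for optimal numerical integration errors on spheres of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider numerical integration in the spaces $\Hg(\Sd)$, $d\geq2$, $\gamma>\frac12$, of critical smoothness with a logarithmic weight. The order of the smallest worst-case error of an $N$-point rule with real weights is known. We determine the sharp constant and the second term of its asymptotic expansion. Well-separated $t$-designs attain the sharp constant, and suitable equal weight rules attain both terms. The second term is governed by the coefficient of $N$ in the minimal logarithmic energy of $\Sd$. We prove that this coefficient exists in every dimension and evaluate it for $d=8$ and $d=24$.
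\end{abstract}

\end{frontmatter}

\section{Introduction}\label{intro}

Let $d\geq2$, and let $\sigma$ be the surface measure of the unit sphere $\Sd\subset\R^{d+1}$, scaled to have mass one. Nodes $X_N=(x_1,\dots,x_N)$ on $\Sd$ and weights $\omega_1,\dots,\omega_N\in\R$ define the rule
\[
Q[X_N,\omega](f):=\sum_{i=1}^N\omega_if(x_i).
\]
We abbreviate it to $Q[X_N]$ if all weights are $\frac1N$. Its worst-case error in a space $B$ of continuous functions is
\[
\wce(Q[X_N,\omega];B):=\sup_{\|f\|_B\leq1}\Big|Q[X_N,\omega](f)-\int_{\Sd}f\,d\sigma\Big|.
\]
Our subject is the space $B=\Hg(\Sd)$, $\gamma>\frac12$, of Grabner and Stepanyuk \cite{GS}, whose definition is recalled in Section~\ref{prelim}. Let $e_N$ be the infimum of the worst-case error in this space over all nodes and all real weights. Let $e_N^{\mathrm{eq}}$ be the infimum over equal weight rules.

It was proved in \cite{GS} that well-separated $t$-designs with $N\asymp t^d$ points have error of order $N^{-1/2}(\ln N)^{-\gamma+1/2}$, and that every rule has error $\gg N^{-1/2}(\ln N)^{-\gamma}$. The first order was conjectured there to be optimal. Geng, Ling, Li and Wang \cite{GLLW} proved this conjecture:
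\begin{equation}\label{known}
e_N\asymp N^{-\frac12}(\ln N)^{-\gamma+\frac12}.
\end{equation}
They used Vyb\'iral's version of the Schur product theorem \cite{V}, which had given the same order on the torus \cite{HKNV,KV}. Order estimates for smoother spaces can be found in \cite{BH,GLLW,St}. To our knowledge, \eqref{known} is the most precise result on $e_N$ so far.

We show that
\begin{equation}\label{main}
e_N^2=\frac{(d/2)^{2\gamma-1}}{(2\gamma-1)\Gamma(d)}\,\frac{(\ln N)^{1-2\gamma}}{N}
\left(1+\frac{d(2\gamma-1)(q_d+C_{\log,d})+o(1)}{\ln N}\right),
\end{equation}
and that $(e_N^{\mathrm{eq}})^2$ has the same expansion. Here
\begin{equation}\label{qd}
q_d:=\frac{c_E}{2}-\ln2-\frac{\Gamma'(d/2)}{2\Gamma(d/2)},
\end{equation}
$c_E$ is Euler's constant, and $C_{\log,d}$ is the constant in \eqref{logexp} below.

Section~\ref{prelim} collects the facts on Legendre polynomials, spherical caps and worst-case errors that are used later.

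In Section~\ref{designs} we obtain the leading term of \eqref{main} with relative error $\mathcal O(1/\ln N)$, and we prove that all well-separated $t$-designs with $N\asymp t^d$ attain it. The lower bound rests on the Cauchy--Schwarz inequality for small caps and does not use Schur products.

Sections~\ref{upper} and~\ref{lower} contain the upper and the lower bound for the second term. The main point of the lower bound is that a nearly optimal rule with weights of either sign behaves like an equal weight rule on the scale $N^{-1/d}$.

In Section~\ref{energy} we apply the same tools to the minimal logarithmic energy $\mathcal E_{\log}(N):=\min_{X_N}\sum_{i\neq j}\ln\frac1{|x_i-x_j|}$. With $I_d:=\iint\ln\frac1{|x-y|}\,d\sigma(x)d\sigma(y)$ we prove
\begin{equation}\label{logexp}
\mathcal E_{\log}(N)=I_dN^2-\frac1dN\ln N+C_{\log,d}N+o(N).
\end{equation}
Brauchart, Hardin and Saff \cite{BHS} asked whether such a constant exists. B\'etermin and Sandier \cite{BS} proved this for $d=2$, and flat tori were treated in \cite{HSSS}. We know of no earlier proof for spheres of dimension $d\geq3$. For $d=8$ and $d=24$ we obtain the values predicted in \cite{BHS}, so that \eqref{main} is explicit in these dimensions. For general $d$ the constant is given by an infimum which we do not evaluate, and we obtain no rate for the $o(1)$ in \eqref{main}.

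Several of the ideas used below have a history. Expressing an energy through squared cap discrepancies goes back to Stolarsky \cite{Sto}. Averaging over blow-up centres to obtain a stationary limit is the method of Sandier and Serfaty \cite{SS}, and energies of point processes were studied through their two-point function by Lebl\'e \cite{Le}. Our upper bound combines sampling from equal area partitions \cite{KS} with independent cells of constant mean density, as in the theory of the uniform electron gas \cite{LLS}. Petrache and Serfaty \cite{PS} passed from universal optimality to long-range energies in the Coulomb and Riesz cases.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

The relations $a\ll b$ and $a=\mathcal O(b)$ mean $|a|\leq Cb$, where $C$ may depend on $d$, $\gamma$ and other fixed parameters. We write $a\asymp b$ if $a\ll b\ll a$. Let $s_d$ be the area of $\Sd$, let $B_\rho$ be the open ball of radius $\rho$ about $0$ in $\R^d$, and let $v_d:=|B_1|$ be the volume of $B_1$. Then $v_ds_d=2(2\pi)^d/d!$. Throughout,
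\[
h:=\Big(\frac{s_d}{N}\Big)^{\frac1d},\qquad L:=\ln\frac1h,\qquad \kappa:=\frac{2^{1-2\gamma}}{\Gamma(d)},
\]
and $N$ is sufficiently large. The Fourier transform on $\R^d$ is $\hat f(\xi)=\int f(z)e^{-i\langle\xi,z\rangle}dz$.

Let $Y_{\ell,k}$, $1\leq k\leq Z(d,\ell)$, be a real orthonormal basis of the spherical harmonics of degree $\ell$. We have $Z(d,\ell)=\frac{2}{\Gamma(d)}\ell^{d-1}(1+\mathcal O(1/\ell))$ and
\[
\sum_kY_{\ell,k}(x)Y_{\ell,k}(y)=Z(d,\ell)P^{(d)}_\ell(\langle x,y\rangle),
\]
where $P_\ell^{(d)}$ is the generalised Legendre polynomial with $P_\ell^{(d)}(1)=1$. For a finite signed measure $\mu$ on $\Sd$ we put $\|\mu\|_\ell^2:=\sum_k(\int Y_{\ell,k}\,d\mu)^2$.

\subsection{Legendre polynomials and spherical caps}

For $D\geq2$ let $\xi_1$ be the first coordinate of a uniform random point of $\mathbb S^{D-1}$, and let $j_D(y):=\E\cos(y\xi_1)$. This is a normalised Bessel function, with $j_D(y)=1+\mathcal O(y^2)$ and $j_D(y)\ll(1+y)^{-(D-1)/2}$. For $0\leq\theta\leq\frac\pi2$,
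\begin{equation}\label{legendre}
P_n^{(D)}(\cos\theta)=j_D(n\theta)+\mathcal O(n\theta^2),\qquad
P_n^{(D)}(\cos\theta)\ll(1+n\theta)^{-\frac{D-1}2}.
\end{equation}
The second relation is \cite[(7.32.5)]{Sz}. The first follows from Laplace's integral $P_n^{(D)}(\cos\theta)=\E(\cos\theta+i\xi_1\sin\theta)^n$, since $\cos\theta+i\xi_1\sin\theta$ and $e^{i\theta\xi_1}$ lie in the closed unit disc and differ by $\mathcal O(\theta^2)$. Averaging the formula $\int_0^\infty(\one_{y<1}-\cos ay)\frac{dy}y=c_E+\ln|a|$ over $a=\xi_1$, with $D=d$, gives
\begin{equation}\label{qint}
\int_0^\infty(\one_{y<1}-j_d(y))\frac{dy}{y}=q_d .
\end{equation}

The Fourier transform of $\one_{B_1}$ is $v_dj_{d+2}(|\xi|)$. Hence the function
\[
p(y):=\frac{dv_d^2}{(2\pi)^d}\,y^dj_{d+2}(y)^2=\frac{2v_d}{s_d\Gamma(d)}\,y^dj_{d+2}(y)^2\ll\min(y^d,y^{-1})
\]
satisfies, by Fourier inversion,
\begin{equation}\label{Phi}
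\Phi_1(z):=\frac{|B_1\cap(B_1+z)|}{v_d}=\int_0^\infty p(y)j_d(y|z|)\frac{dy}y .
\end{equation}
In particular $\int_0^\infty p(y)\frac{dy}y=1$. We set $\nu:=\int_0^\infty p(y)\ln y\,\frac{dy}y$.

Let $S(z;r)$ be the cap with centre $z\in\Sd$ and angular radius $r\leq1$, and let $A_r:=\sigma(S(z;r))$. Then
\begin{equation}\label{area}
A_r=\frac{v_d}{s_d}r^d(1+\mathcal O(r^2)),\qquad NA_{\rho h}\leq v_d\rho^d .
\end{equation}
By the Funk--Hecke and Rodrigues formulas, averaging over caps of radius $r$ multiplies the harmonics of degree $\ell\geq1$ by
\begin{equation}\label{mult}
m_\ell(r)=\frac{\sin^dr}{d\int_0^r\sin^{d-1}\theta\,d\theta}\,P_{\ell-1}^{(d+2)}(\cos r).
\end{equation}
The fraction is $1+\mathcal O(r^2)$. Thus $|m_\ell(r)|\leq1$ and $m_\ell(r)\ll(\ell r)^{-(d+1)/2}$. For a signed measure $\mu$ of total mass one, Parseval's identity gives
\begin{equation}\label{Dr}
D_r(\mu):=\frac1{A_r}\int_{\Sd}\big(\mu(S(z;r))-A_r\big)^2d\sigma(z)
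=A_r\sum_{\ell=1}^\infty m_\ell(r)^2\|\mu\|_\ell^2 .
\end{equation}

\subsection{The function spaces and the worst-case error}

Put $\lambda_\ell:=\ell(\ell+d-1)$ and $a_\ell:=(1+\lambda_\ell)^{-d/2}(\ln(3+\lambda_\ell))^{-2\gamma}$. The space $\Hg(\Sd)$ is defined by the norm
\[
\|f\|^2:=\sum_{\ell=0}^\infty a_\ell^{-1}\sum_k\Big(\int fY_{\ell,k}\,d\sigma\Big)^2 .
\]
Replacing $a_\ell$ by $(1+\lambda_\ell)^{-s}$ gives the Sobolev space $\mathbb H^s(\Sd)$. We have
\begin{equation}\label{aZ}
a_\ell Z(d,\ell)=\kappa\,\ell^{-1}(\ln\ell)^{-2\gamma}(1+\mathcal O(1/\ell)),\qquad\ell\geq2 .
\end{equation}
So for $\gamma>\frac12$ the reproducing kernel $K(\langle x,y\rangle)$, where $K:=\sum_\ell a_\ell Z(d,\ell)P_\ell^{(d)}$, is continuous.

We identify a rule with the measure $\mu=\sum\omega_i\delta_{x_i}$ and write $\wce(\mu)$ for its error in $\Hg(\Sd)$. Then
\begin{equation}\label{wce}
\wce(\mu)^2=a_0(\mu(\Sd)-1)^2+\sum_{\ell=1}^\infty a_\ell\|\mu\|_\ell^2 .
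\end{equation}
If $\wce(\mu)^2\leq\frac1N$, then $\mu(\Sd)=1+\mathcal O(N^{-1/2})$. Dividing the weights by their sum then increases the error at most by a factor $1+\mathcal O(N^{-1/2})$, which is negligible in all lower bounds below. In the proofs we therefore assume $\sum\omega_i=1$.

\section{The sharp constant and well-separated $t$-designs}\label{designs}

\begin{defi}
The set $X_N$ is a spherical $t$-design if $Q[X_N]$ is exact on polynomials of degree at most $t$. A sequence $(X_N)$ is well-separated if $\min_{i\neq j}|x_i-x_j|\gg N^{-1/d}$. It is a sequence of QMC designs for $\mathbb H^s(\Sd)$ if $\wce(Q[X_N];\mathbb H^s(\Sd))\ll N^{-s/d}$.
\end{defi}

Well-separated $t$-designs with $N\asymp t^d$ exist \cite{BRV}. Every sequence of $t$-designs with $N\asymp t^d$ is a sequence of QMC designs for $\mathbb H^s(\Sd)$ for all $s>\frac d2$ \cite{BH,BSSW}.

\begin{thm}\label{thm1}
Let $d\geq2$ and $\gamma>\frac12$. There is a constant $C_{d,\gamma}$ such that, for large $N$,
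\begin{equation}\label{first}
Ne_N^2\geq\frac{\kappa L^{1-2\gamma}}{2\gamma-1}-C_{d,\gamma}L^{-2\gamma}.
\end{equation}
If $(X_N)$ is a well-separated sequence of QMC designs for $\mathbb H^{\frac{d+1}2}(\Sd)$, in particular of $t$-designs with $N\asymp t^d$, then
\begin{equation}\label{firstdesign}
N\,\wce(Q[X_N];\Hg(\Sd))^2=\frac{\kappa L^{1-2\gamma}}{2\gamma-1}+\mathcal O(L^{-2\gamma}).
\end{equation}
\end{thm}

Fix $r_0\in(0,1]$ with $\ln\frac1{r_0}+\nu\geq1$. On $(0,r_0]$ define the increasing function
\[
\psi(r):=\Big(\ln\frac1r+\nu\Big)^{-2\gamma}\leq1 .
\]
To an $N$-point rule $\mu$ we attach the function $V_N(\rho):=ND_{\rho h}(\mu)$ and the number $R_N$ defined by
\begin{equation}\label{excess}
N\,\wce(\mu)^2=\kappa\int_0^h\psi(r)\frac{dr}r+\kappa\psi(h)R_N .
\end{equation}
Note that $\psi(h)\sim L^{-2\gamma}$ and
\begin{equation}\label{psiint}
\int_0^h\psi(r)\frac{dr}r=\frac{L^{1-2\gamma}}{2\gamma-1}-\nu L^{-2\gamma}+\mathcal O(L^{-2\gamma-1}).
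\end{equation}

We derive Theorem~\ref{thm1} from three lemmas.

\begin{lemma}\label{lem1}
As $\ell\to\infty$,
\[
b_\ell:=\kappa\int_0^{r_0}A_rm_\ell(r)^2\psi(r)\frac{dr}r=a_\ell\big(1+\mathcal O((\ln\ell)^{-2})\big).
\]
\end{lemma}

\begin{lemma}\label{lem2}
Every $N$-point rule with real weights of sum one satisfies $D_r(\mu)\geq\frac1N-A_r$. Equality holds if the weights are equal and the caps $S(x_i;r)$ are disjoint. In particular, $V_N(\rho)\geq1-v_d\rho^d$.
\end{lemma}

\begin{lemma}\label{lem3}
Fix $T\geq1$ and $R_0>0$. Every $N$-point rule with real weights of sum one and $R_N\leq R_0$ satisfies
\begin{equation}\label{reduction}
\int_0^T\big(V_N(\rho)-\one_{\rho<1}\big)\frac{\psi(\rho h)}{\psi(h)}\frac{d\rho}\rho\leq R_N+\mathcal O(1/L).
\end{equation}
The integrand is at least $-v_d\rho^d\one_{\rho<1}$ with respect to $\frac{d\rho}{\rho}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem1}]
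Let $p_\ell(r):=\ell Z(d,\ell)A_rm_\ell(r)^2$ and $\varepsilon:=\frac1{2d+4}$. By \eqref{legendre}, \eqref{area} and \eqref{mult} we have $p_\ell(r)\ll\min((\ell r)^d,(\ell r)^{-1})$ for $r\leq r_0$, and
\[
p_\ell(r)=p(\ell r)+\mathcal O(\ell^{-1+(d+2)\varepsilon})=p(\ell r)+\mathcal O(\ell^{-1/2})
\quad\text{for }\ell^{-\varepsilon}\leq\ell r\leq\ell^\varepsilon .
\]
Substituting $y=\ell r$, we get
\[
\ell Z(d,\ell)b_\ell=\kappa\int_{\ell^{-\varepsilon}}^{\ell^\varepsilon}p(y)(\ln\ell+\nu-\ln y)^{-2\gamma}\frac{dy}y+\mathcal O(\ell^{-\varepsilon}).
\]
In this range,
\[
(\ln\ell+\nu-\ln y)^{-2\gamma}=(\ln\ell)^{-2\gamma}\Big(1-2\gamma\frac{\nu-\ln y}{\ln\ell}+\mathcal O\Big(\frac{1+\ln^2y}{\ln^2\ell}\Big)\Big).
\]
Extending the integration to $(0,\infty)$ costs $\mathcal O(\ell^{-\varepsilon})$. The linear term then vanishes by the definition of $\nu$, and \eqref{aZ} finishes the proof.
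\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem2}]
The function $z\mapsto\mu(S(z;r))$ has integral $A_r$ and vanishes outside $\bigcup_iS(x_i;r)$, a set of measure at most $NA_r$. By the Cauchy--Schwarz inequality the integral of its square is at least $A_r/N$, with equality in the stated case. Now use \eqref{Dr} and \eqref{area}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem3}]
For large $N$ and all $\ell\geq1$,
\[
\kappa\int_0^{Th}A_rm_\ell(r)^2\psi(r)\frac{dr}r\leq(1+CL^{-2})a_\ell .
\]
For $\ell\geq h^{-1/2}$ this follows from Lemma~\ref{lem1}. For $\ell<h^{-1/2}$ the left side is $\mathcal O(h^d)$, whereas $a_\ell\gg h^{d/2}L^{-2\gamma}$. Multiplying by $N\|\mu\|_\ell^2$ and summing gives
\[
\kappa\int_0^TV_N(\rho)\psi(\rho h)\frac{d\rho}\rho\leq(1+CL^{-2})N\,\wce(\mu)^2 .
\]
Since $R_N\leq R_0$, we have $N\,\wce(\mu)^2\ll L\psi(h)$, and \eqref{reduction} follows from \eqref{excess}. The last assertion follows from Lemma~\ref{lem2}, the inequality $V_N\geq0$ and the monotonicity of $\psi$.
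\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{lem3} with $T=R_0=1$, every rule satisfies $R_N\geq-v_d/d-\mathcal O(1/L)$. With \eqref{psiint} this proves \eqref{first}.

Now let $\mu$ be the equal weight rule on $X_N$ as in the theorem. The QMC property gives $N\sum_{\ell\geq1}\ell^{-d-1}\|\mu\|_\ell^2\ll h$. Consequently the degrees $\ell<h^{-1/2}$ contribute $\mathcal O(h^{1/2})$ to $N\,\wce(\mu)^2$. It also follows from \eqref{Dr} that $ND_r(\mu)\ll h/r$ for $r\leq r_0$. By separation and Lemma~\ref{lem2}, there is $c>0$ with $ND_r(\mu)\leq1$ for $r\leq ch$. Hence
\[
N\sum_{\ell\geq1}b_\ell\|\mu\|_\ell^2\leq\kappa\int_0^{ch}\psi(r)\frac{dr}r+Ch\int_{ch}^{r_0}\psi(r)\frac{dr}{r^2}
=\frac{\kappa L^{1-2\gamma}}{2\gamma-1}+\mathcal O(L^{-2\gamma}).
\]
As $a_\ell\leq(1+CL^{-2})b_\ell$ for $\ell\geq h^{-1/2}$, we obtain the upper bound in \eqref{firstdesign}. The lower bound is \eqref{first}.
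\end{proof}

\section{The second term: upper bounds}\label{upper}

For $z\in\R^d$ put $\tau(z):=\prod_{j=1}^d\max(1-|z_j|,0)$, and for $z\notin\mathbb Z^d$ put
\[
g(z):=\sum_{k\in\mathbb Z^d}\tau(z+k)\ln\frac1{|z+k|},\qquad\bar g:=\int_{[0,1]^d}g(z)\,dz .
\]
Let $U,U'$ be independent and uniform on $[0,1)^d$, and let $\{\cdot\}$ denote the fractional part in each coordinate. For distinct $y,y'\in[0,1)^d$, the difference $\{y+U\}-\{y'+U\}$ equals $y-y'+k$ with probability $\tau(y-y'+k)$. Also, $U-U'$ has density $\tau$. Therefore
\begin{equation}\label{gmean}
g(y-y')=\E\ln\frac1{|\{y+U\}-\{y'+U\}|},\qquad\bar g=\E\ln\frac1{|U-U'|}.
\end{equation}

\begin{defi}\label{defW}
For a set $Y=\{y_1,\dots,y_n\}\subset[0,1)^d$ of $n\geq1$ points let
\[
\mathcal W(Y):=\frac1n\sum_{i\neq j}g(y_i-y_j)-n\bar g+\frac{\ln n}d .
\]
Let $W_d$ be the infimum of $\mathcal W(Y)$ over all $n$ and $Y$, and let $C_{\log,d}:=W_d+\frac1d\ln s_d$.
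\end{defi}

The following theorem is our main result.

\begin{thm}\label{thm2}
Let $d\geq2$ and $\gamma>\frac12$. Then $W_d$ is finite, and as $N\to\infty$ both $Ne_N^2$ and $N(e_N^{\mathrm{eq}})^2$ are equal to
\begin{equation}\label{second}
\frac{\kappa L^{1-2\gamma}}{2\gamma-1}+\kappa\big(q_d+W_d+o(1)\big)L^{-2\gamma}.
\end{equation}
\end{thm}

Inserting $L=\frac1d(\ln N-\ln s_d)$ turns \eqref{second} into \eqref{main}. Since $e_N\leq e_N^{\mathrm{eq}}$, it is enough to bound $e_N^{\mathrm{eq}}$ from above and $e_N$ from below. The upper bound follows from the next two lemmas.

\begin{lemma}\label{lem4}
Define $G_K$ on $[0,2]$ by $G_K(|x-y|):=K(1)-K(\langle x,y\rangle)$. As $t\to0$,
\[
G_K(t)=\frac{\kappa}{2\gamma-1}\Big(\ln\frac1t\Big)^{1-2\gamma}+\kappa q_d\Big(\ln\frac1t\Big)^{-2\gamma}+\mathcal O\Big(\Big(\ln\frac1t\Big)^{-2\gamma-1}\Big).
\]
\end{lemma}

\begin{lemma}\label{lem5}
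Let $G$ be continuous on $(0,2]$, with $G(|x-y|)$ integrable on $\Sd\times\Sd$. Suppose that there is a positive function $\varphi$ such that, as $h\to0$,
\begin{itemize}
\item[(i)] $(G(\rho h)-G(h))/\varphi(h)\to\ln\rho$ locally uniformly in $\rho\in(0,\infty)$;
\item[(ii)] $G(t)\leq G(h)+C\varphi(h)(1+t/h)$ for all $t\in(0,2]$.
\end{itemize}
For sets $X_N$ of $N$ distinct points put
\[
\Delta_G(X_N):=N^2\iint G(|x-y|)\,d\sigma(x)d\sigma(y)-\sum_{i\neq j}G(|x_i-x_j|).
\]
Then
\[
\limsup_{N\to\infty}\frac1{\varphi(h)}\Big(\frac1N\inf_{X_N}\Delta_G(X_N)-G(h)\Big)\leq W_d .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem4}]
Write $t=2\sin\frac\theta2$ and $l:=\ln\frac1\theta=\ln\frac1t+\mathcal O(t^2)$. We apply \eqref{legendre} and \eqref{aZ} to
\[
G_K(t)=\sum_{\ell\geq1}a_\ell Z(d,\ell)\big(1-P_\ell^{(d)}(\cos\theta)\big).
\]
The terms with $\ell\leq\theta^{-3/4}$ contribute $\mathcal O(\theta^{1/2})$. For $\ell>\theta^{-5/4}$ the polynomials may be omitted at the cost of $\mathcal O(\theta^{1/8})$. In the remaining range they may be replaced by $j_d(\ell\theta)$ at the cost of $\mathcal O(\theta^{3/4})$. Replacing the sums by integrals costs another $\mathcal O(\theta^{3/4})$. With $y=\ell\theta$ we obtain
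\[
G_K(t)=\frac{\kappa l^{1-2\gamma}}{2\gamma-1}+\kappa\int_{\theta^{1/4}}^{\theta^{-1/4}}\frac{\one_{y<1}-j_d(y)}{(l+\ln y)^{2\gamma}}\frac{dy}y+\mathcal O(\theta^{1/8}).
\]
Here $(l+\ln y)^{-2\gamma}=l^{-2\gamma}(1+\mathcal O(|\ln y|/l))$, and $\one_{y<1}-j_d(y)\ll\min(y^2,y^{-1/2})$. The lemma follows from \eqref{qint}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem5}]
Fix an $n$-point set $Y\subset[0,1)^d$ and $\varepsilon\in(0,\frac12)$. We first partition the sphere.

Lambert's azimuthal projection maps a Euclidean ball onto a cap and preserves volume. Its differential at the centre is an isometry, so on small balls it changes distances by factors between $e^{-\varepsilon}$ and $e^\varepsilon$. By Vitali's theorem, finitely many disjoint such caps cover a set of $\sigma$-measure greater than $1-\varepsilon$. In each of the corresponding balls take all cubes of a grid of mesh $n^{1/d}h$ that lie inside the ball. We call their images blocks. Each block has $\sigma$-measure $n/N$. For large $N$, the complement $E$ of the blocks has measure $M/N$ with an integer $M\leq2\varepsilon N$.

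Let $\mathbf c:[0,1]\to\Sd$ be onto and satisfy $|\mathbf c(t)-\mathbf c(t')|^d\ll|t-t'|$. Such a map is obtained by composing Hilbert's curve with a Lipschitz map of a cube onto $\Sd$. The function $t\mapsto\sigma(E\cap\mathbf c([0,t]))$ is continuous. Cutting $[0,1]$ at points where it takes the values $i/N$ splits $E$ into sets $E_1,\dots,E_M$ of measure $\frac1N$ with $\sum_i(\operatorname{diam}E_i)^d\ll1$.

Now choose the nodes at random, independently in the different pieces of the partition. In each $E_i$ take one uniform point. In each block take the image of $\{Y+U\}$, scaled to the cube, with $U$ uniform on $[0,1)^d$. In every piece $P$ the expected counting measure is $N\sigma|_P$. By independence, the terms involving two different pieces cancel in expectation, and
\[
\E\Delta_G(X_N)=\sum_P\Big(N^2\iint_{P\times P}G(|x-y|)\,d\sigma(x) d\sigma(y)-\E\sum_{\substack{i\neq j\\x_i,x_j\in P}}G(|x_i-x_j|)\Big).
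\]

By (ii) and H\"older's inequality, the sets $E_i$ contribute at most
\[
MG(h)+C\varphi(h)\sum_{i=1}^M\Big(1+\frac{\operatorname{diam}E_i}h\Big)\leq MG(h)+C'\varepsilon^{1-\frac1d}N\varphi(h).
\]

In a block, two points whose preimages in the unit cube are $y,y'$ have distance $\rho h$ with $|\ln\rho-\ln(n^{1/d}|y-y'|)|\leq\varepsilon$. For pairs of nodes, $\rho$ stays in a fixed compact subset of $(0,\infty)$, so (i) applies. To the double integral we apply (i) and Fatou's lemma for the upper limit, which is permitted by (ii). By \eqref{gmean}, each block contributes at most
\begin{multline*}
nG(h)+\varphi(h)\Big(n^2\Big(\frac{\ln n}d-\bar g\Big)+\sum_{i\neq j}\Big(g(y_i-y_j)-\frac{\ln n}d\Big)+2n^2\varepsilon+o(1)\Big)\\
=nG(h)+n\varphi(h)\big(\mathcal W(Y)+2n\varepsilon+o(1)\big),
\end{multline*}
uniformly over the blocks. There are $(N-M)/n$ blocks, and some realisation of $X_N$ does not exceed the mean. We let $N\to\infty$, then $\varepsilon\to0$, and finally take the infimum over $Y$.
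\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm2}]
For the equal weight rule $\mu$ on $X_N$ we have
\[
N^2\wce(\mu)^2=\sum_{i,j}K(\langle x_i,x_j\rangle)-N^2a_0=\Delta_{G_K}(X_N).
\]
Take $\varphi(h)=\kappa(\ln\frac1h)^{-2\gamma}$. Lemma~\ref{lem4} gives (i), and it gives (ii) for $t\leq\sqrt h$. For $t>\sqrt h$, (ii) holds because $G_K$ is bounded and $\varphi(h)h^{-1/2}\to\infty$. Lemma~\ref{lem5} and \eqref{first} now show that $W_d>-\infty$. Clearly $W_d<\infty$. Lemmas~\ref{lem4} and~\ref{lem5} then bound $N(e_N^{\mathrm{eq}})^2$ by \eqref{second}.
\end{proof}

\section{The second term: lower bounds}\label{lower}

\subsection{The energy of a point process}

A point process is a random locally finite measure $\eta=\sum_i\delta_{y_i}$ on $\R^d$, where the $y_i$ may coincide. Let $\mathcal P$ be the class of point processes whose law is invariant under all isometries and which satisfy $\E\eta(B_1)=v_d$ and $\E\eta(B_1)^2<\infty$. We use the following standard facts; see \cite[Chapter~8]{DVJ}.

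\begin{stat}\label{stat1}
For $\eta\in\mathcal P$ there is a measure $\alpha\geq0$ on $\R^d$ such that
\[
\E\sum_{i\neq j}f(y_i,y_j)=\iint f(y,y+z)\,dy\,d\alpha(z)
\]
for all Borel functions $f\geq0$. The signed measure $\Theta:=\delta_0+\alpha-dz$ satisfies $\Var\eta(B)=\int|B\cap(B+z)|\,d\Theta(z)$ for bounded Borel sets $B$. There is a measure $\Sigma\geq0$ with
\begin{equation}\label{spectral}
\int f\,d\Theta=\int\hat f\,d\Sigma
\end{equation}
for all Schwartz functions $f$. Both $\alpha$ and $\Sigma$ are uniformly bounded on balls of radius one.
\end{stat}

By Gaussian regularisation and dominated convergence, \eqref{spectral} extends to continuous $f$ for which $f$ and $\hat f$ are $\mathcal O((1+|\cdot|)^{-d-1/2})$. The measure $\Theta$ is invariant under rotations.

\begin{defi}
A Borel function $k$ on $\R^d$ with $k(0)=+\infty$ is a truncated logarithm if, for some constant $k^0$,
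\[
k(z)=\ln\frac1{|z|}+k^0+\mathcal O(|z|^{1/2})\quad(0<|z|\leq1),\qquad k(z)\ll|z|^{-d-1}\quad(|z|>1).
\]
For $\eta\in\mathcal P$ and $T\geq1$ we put
\[
F_k(T):=\int k(z/T)\,(d\alpha(z)-dz)+k^0+\ln T .
\]
\end{defi}

With $\Phi_1$ from \eqref{Phi} and $\Phi_2(z):=e^{-|z|^2}$, let
\[
k_i(z):=\int_0^1\Phi_i(z/\rho)\frac{d\rho}\rho,\qquad i=1,2 .
\]
These are non-negative truncated logarithms, with
\begin{equation}\label{k0}
k_1^0=-\nu-q_d,\qquad k_2^0=-\frac{c_E}2 .
\end{equation}
For $k_2$ this is the usual expansion of the exponential integral. For $k_1$, formula \eqref{Phi} gives $k_1(z)=\int_0^\infty p(y)\int_{y|z|}^\infty j_d(u)\frac{du}u\frac{dy}y$, and \eqref{qint} gives $\int_a^\infty j_d(u)\frac{du}u=\ln\frac1a-q_d+\mathcal O(a^{1/2})$ for all $a>0$.

By Fubini's theorem,
\begin{equation}\label{Fi}
F_{k_i}(T)=k_i^0+\int_0^T\Big(\int\Phi_i(z/\rho)\,d\Theta(z)-\one_{\rho<1}\Big)\frac{d\rho}\rho .
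\end{equation}
The inner integral equals $\int\rho^d\hat\Phi_i(\rho\xi)\,d\Sigma(\xi)\geq0$, so $F_{k_i}$ is non-decreasing on $[1,\infty)$. For $i=1$ the inner integral is $\Var\eta(B_\rho)/|B_\rho|$.

\begin{lemma}\label{lem6}
Let $\eta\in\mathcal P$, and suppose that $F_{k_1}$ or $F_{k_2}$ is bounded above. Then $\eta$ has almost surely no multiple points, both functions tend to the same finite limit $W(\eta)$ as $T\to\infty$, and $W(\eta)\geq W_d$.
\end{lemma}

\begin{proof}
Let $F_{k_i}$ be bounded above. From $F_{k_i}(1)<\infty$ we get $\int_{B_1}\ln\frac1{|z|}\,d\alpha<\infty$. Thus $\alpha(\{0\})=0$, there are no multiple points, and $F_k(T)$ is finite for every truncated logarithm $k$. Since $\hat\Phi_i\geq0$ and $\hat\Phi_i(0)>0$, the convergence of the integral \eqref{Fi} at infinity shows that $|\xi|^{-d}$ is $\Sigma$-integrable near $0$. In particular $\Sigma(\{0\})=0$, and
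\begin{equation}\label{Sigmaint}
\int|\xi|^{-d}\min(1,|\xi|^{-1/2})\,d\Sigma(\xi)<\infty .
\end{equation}

Fix a smooth $\chi\geq0$ supported in $[1,2]$ with $\int\chi(t)\frac{dt}t=1$. By the mean of a function $F$ at $T$ we understand $\int\chi(t)F(tT)\frac{dt}t$. We claim the following. If $\delta$ is a Borel function with $\delta(z)=\delta(0)+\mathcal O(|z|^{1/2})$ for $|z|\leq1$ and $\delta(z)\ll|z|^{-d-1}$ for $|z|>1$, then
\begin{equation}\label{claim}
\text{the mean of }\ T\mapsto\int\delta(z/T)\,d\Theta(z)\ \text{ tends to }0\text{ as }T\to\infty .
\end{equation}

Let $\delta^*(u)$ be the average of $\delta$ over the sphere $|z|=u$. By rotation invariance the mean in \eqref{claim} equals $\int f(z/T)\,d\Theta(z)$, where
\[
f(z):=\int_0^\infty\chi(|z|/u)\delta^*(u)\frac{du}u,\qquad f(0):=\delta(0).
\]
This function is continuous, and smooth away from $0$. For every multi-index $\beta$ we have $\partial^\beta(f-f(0))\ll|z|^{1/2-|\beta|}$ for $0<|z|\leq1$ and $\partial^\beta f\ll|z|^{-d-1-|\beta|}$ for $|z|>1$. Use a smooth dyadic partition of unity to write $f=f_*+\sum_{j\geq1}f_j$, where $f_*$ is smooth with integrable derivatives and $f_j$ is the part of $f-f(0)$ at $|z|\asymp2^{-j}$. Then
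\[
\hat f_j(\xi)\ll2^{-j(d+1/2)}\min\big(1,(2^{-j}|\xi|)^{-d-1}\big),
\]
and summation gives $\hat f(\xi)\ll(1+|\xi|)^{-d-1/2}$. By \eqref{spectral} the mean equals $\int T^d\hat f(T\xi)\,d\Sigma(\xi)$. The integrand tends to $0$ for $\xi\neq0$ and is dominated by a multiple of the integrand in \eqref{Sigmaint}. This proves \eqref{claim}.

For truncated logarithms $k$ and $k'$ we have $F_k(T)-F_{k'}(T)=\int\delta(z/T)\,d\Theta(z)$, where $\delta=k-k'$ and $\delta(0)=k^0-k'^0$. Hence the means of all the functions $F_k$ have the same finite limit $W(\eta)$. By monotonicity, $F_{k_1}$ and $F_{k_2}$ themselves tend to $W(\eta)$.

To compare $W(\eta)$ with $W_d$, put $k_3:=\tau\cdot(g-\bar g)$, with the value $0$ on $\mathbb Z^d\setminus\{0\}$. Near $0$ we have $g(z)=\ln\frac1{|z|}+\mathcal O(|z|\ln\frac1{|z|})$. At the other lattice points the Lipschitz function $\tau$ vanishes, so $k_3$ is bounded near them. Thus $k_3$ is a truncated logarithm with $k_3^0=-\bar g$. Moreover $\int k_3\,dz=0$, because $g$ is periodic and $\sum_{k\in\mathbb Z^d}\tau(z+k)=1$.

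Let $y_1,\dots,y_n$ be the points of $\eta$ in $[0,T)^d$, where $n$ is random. Definition~\ref{defW} gives
\[
nW_d\leq\sum_{i\neq j}\Big(g\Big(\frac{y_i-y_j}T\Big)-\bar g\Big)-n\bar g+\frac{n\ln n}d ,
\]
and this also holds for $n=0$. The sum has expectation $T^d\int k_3(z/T)\,d\alpha(z)$, and $\E n=T^d$. From $\ln u\leq u-1$ we get
\[
\E(n\ln n)\leq T^d\ln T^d+T^{-d}\Var n=T^d\ln T^d+\int\tau(z/T)\,d\Theta(z).
\]
Therefore
\[
W_d\leq F_{k_3}(T)+\frac1{dT^d}\int\tau(z/T)\,d\Theta(z).
\]
The last integral is non-negative, and its mean tends to $0$ by \eqref{claim}. Taking means and letting $T\to\infty$ gives $W_d\leq W(\eta)$.
\end{proof}

\subsection{Local limits of integration rules}

Let $\exp:\R^d\to\Sd$ be the exponential map at the north pole, inverted on $B_\pi$, and let $O$ be a uniform random element of $O(d+1)$. To the nodes $X_N$ we attach the point process
\[
\eta_N:=\sum_{i=1}^N\delta_{y_i},\qquad y_i:=h^{-1}\exp^{-1}(Ox_i).
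\]
The weights do not enter this definition. The variable $\eta_N(B_\rho)$ has the law of the number of nodes in a cap of radius $\rho h$ with uniform random centre.

Since $\exp$ is $1$-Lipschitz, $\E\eta_N(B)\leq|B|$ for Borel sets $B$. Thus every sequence $(\eta_N)$ is tight for the vague topology, and a subsequence converges in law to a point process $\eta$ with $\E\eta(B)\leq|B|$ (see \cite[Chapter~11]{DVJ}). We call $\eta$ a local limit. As $\eta(\partial B_\rho)=0$ almost surely, $\eta_N(B_\rho)\to\eta(B_\rho)$ in law along the subsequence.

The law of $\eta$ is invariant under $O(d)$, because that of $\eta_N$ is. It is also invariant under translation by any $a\in\R^d$. Indeed, the rotation of $\Sd$ by the angle $h|a|$ in the direction $a$ preserves the law of $\eta_N$, and in the coordinates $y$ it converges locally uniformly to that translation.

The next lemma shows that $\eta$ is controlled by the weighted rules.

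\begin{lemma}\label{lem7}
Consider a sequence of $N$-point rules with real weights of sum one and $\sup R_N<\infty$, along which $\eta_N\to\eta$ in law. Then for every $\rho>0$
\[
\E\big(\eta(B_\rho)-|B_\rho|\big)^2\leq|B_\rho|\liminf V_N(\rho).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem3} with $T=1$, the integral
\[
\int_0^1\big(V_N(\rho)-1+v_d\rho^d\big)\frac{\psi(\rho h)}{\psi(h)}\frac{d\rho}\rho
\]
is bounded. Its integrand is non-negative. On the interval $[e^{-2\sqrt L},e^{-\sqrt L}]$ we have $\psi(\rho h)\geq\frac12\psi(h)$. So this interval contains a point $\rho_N$ with $V_N(\rho_N)\leq1+\mathcal O(L^{-1/2})$. Put $u:=\rho_Nh$ and $\beta:=NA_u$, so that $u=o(h)$ and $\beta\to0$. Define
\[
f(z):=N\mu(S(z;u)),\qquad f_0(z):=\#\{i:x_i\in S(z;u)\},\qquad\Omega:=\{f_0\geq1\}.
\]
Both functions vanish outside $\Omega$ and have integral $\beta$, and $\sigma(\Omega)\leq\beta$. By \eqref{Dr},
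\[
\int f^2d\sigma=\beta(V_N(\rho_N)+\beta)\leq\beta+o(\beta).
\]
Since $\|f_0-\one_\Omega\|_1=\beta-\sigma(\Omega)$, it follows that
\[
\|f-\one_\Omega\|_2^2+\|f_0-\one_\Omega\|_1=\int f^2d\sigma-\beta=o(\beta).
\]
By the Cauchy--Schwarz inequality on $\Omega$ we conclude that
\begin{equation}\label{close}
\|f-f_0\|_1=o(\beta).
\end{equation}

Let $\tilde\mu:=\beta^{-1}f\,d\sigma$. This measure has mass one and $\|\tilde\mu\|_\ell=|m_\ell(u)|\,\|\mu\|_\ell$. Hence $D_r(\tilde\mu)\leq D_r(\mu)$ for all $r$. Fix $\rho$, put $r:=\rho h$, and let $n(z)$ be the number of nodes in $S(z;r)$. We have
\[
\frac N\beta\int_{S(z;r)}f_0\,d\sigma=\sum_{i=1}^N\frac{\sigma(S(z;r)\cap S(x_i;u))}{A_u}.
\]
The $i$-th term lies in $[0,1]$. It equals $\one_{S(z;r)}(x_i)$ unless the angle between $z$ and $x_i$ lies in $[r-u,r+u]$. Therefore \eqref{close} gives
\[
\int\big|N\tilde\mu(S(z;r))-n(z)\big|\,d\sigma(z)\leq NA_r\frac{\|f-f_0\|_1}\beta+N(A_{r+u}-A_{r-u})\to0 .
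\]
So for uniform random $z$ the variable $N\tilde\mu(S(z;r))$ converges in law to $\eta(B_\rho)$. Finally $NA_r\to|B_\rho|$, and
\[
\int\big(N\tilde\mu(S(z;r))-NA_r\big)^2d\sigma(z)=N^2A_rD_r(\tilde\mu)\leq NA_rV_N(\rho).
\]
Fatou's lemma for convergence in law completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm2}]
Choose rules with weights of sum one and $N\,\wce(\mu)^2\leq Ne_N^2+o(L^{-2\gamma})$. By \eqref{first} and the upper bound already proved, the numbers $R_N$ are bounded. Pass to a subsequence along which $R_N$ tends to its lower limit $R$ and $\eta_N\to\eta$ in law. Let $V(\rho):=\liminf V_N(\rho)$ along this subsequence. Since $\psi(\rho h)/\psi(h)\to1$, Lemma~\ref{lem3} and Fatou's lemma give
\begin{equation}\label{fatou}
\int_0^T\big(V(\rho)-\one_{\rho<1}\big)\frac{d\rho}\rho\leq R\qquad\text{for all }T\geq1 .
\end{equation}
As $V(\rho)\geq1-v_d\rho^d$, this implies $\int_1^\infty V(\rho)\frac{d\rho}\rho<\infty$.

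By Lemma~\ref{lem7}, $\eta$ has locally finite second moments. If $\lambda$ is its intensity, the same lemma gives $V(\rho)\geq(1-\lambda)^2|B_\rho|$, which forces $\lambda=1$. Thus $\eta\in\mathcal P$ and $\Var\eta(B_\rho)\leq|B_\rho|V(\rho)$. Now \eqref{Fi} and \eqref{fatou} show that $F_{k_1}(T)\leq k_1^0+R$ for all $T$. Lemma~\ref{lem6} and \eqref{k0} yield
\[
R\geq W_d+\nu+q_d .
\]
When we insert this and \eqref{psiint} into \eqref{excess}, the constant $\nu$ cancels. Hence $Ne_N^2$ is bounded below by \eqref{second}, and Theorem~\ref{thm2} is proved.
\end{proof}

\section{Logarithmic energy and the value of the constant}\label{energy}

\subsection{The linear term of the minimal logarithmic energy}

\begin{thm}\label{thm3}
For every $d\geq2$ the expansion \eqref{logexp} holds with the constant $C_{\log,d}$ of Definition~\ref{defW}. Moreover, there is a process $\eta\in\mathcal P$ with $W(\eta)=W_d$.
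\end{thm}

\begin{proof}
Put $R_N':=\frac1N(\mathcal E_{\log}(N)-I_dN^2)-\ln h$. Then \eqref{logexp} is the assertion $R_N'\to W_d$. Lemma~\ref{lem5} with $G=\ln$ and $\varphi=1$ gives $\limsup R_N'\leq W_d$.

For the converse, define $k_2$ on $\R^{d+1}$ by the same formula as on $\R^d$. For $r>0$ we have
\[
\ln\frac1{|z|}=k_2(z/r)-k_2^0-\ln r+H(z),\qquad H(z):=\int_r^\infty\big(e^{-|z|^2/\rho^2}-1\big)\frac{d\rho}\rho .
\]
Gaussians are positive definite, so the zonal kernel $H(x-y)$ has non-negative coefficients in all degrees $\ell\geq1$. Since $H(0)=0$, we get
\[
\sum_{i\neq j}H(x_i-x_j)\geq N^2\iint H(x-y)\,d\sigma(x)d\sigma(y).
\]
Take minimising configurations $X_N$ and $r=Th$ with $T\geq1$ fixed. As $N\iint k_2(\frac{x-y}{Th})\,d\sigma(x) d\sigma(y)\to\int_{\R^d}k_2(z/T)\,dz$, we obtain
\begin{equation}\label{loglower}
R_N'\geq\frac1N\sum_{i\neq j}k_2\Big(\frac{x_i-x_j}{Th}\Big)-\int_{\R^d}k_2(z/T)\,dz+k_2^0+\ln T+o(1).
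\end{equation}
In particular $R_N'$ is bounded. Pass to a subsequence along which $R_N'$ tends to its lower limit $R'$ and $\eta_N\to\eta$ in law.

The map $\exp$ is $1$-Lipschitz and $k_2$ is radially decreasing. Hence the points $y_i$ of $\eta_N$ satisfy
\begin{equation}\label{pairs}
\E\sum_{i\neq j}\one_{B_1}(y_i)\,k_2\Big(\frac{y_i-y_j}T\Big)\leq A_h\sum_{i\neq j}k_2\Big(\frac{x_i-x_j}{Th}\Big),
\end{equation}
where $NA_h\to v_d$. By \eqref{loglower} the right side is bounded. Since $k_2$ has a positive lower bound on $B_2$, the moments $\E\eta_N(B_1)^2$ are bounded. It follows that $\E\eta(B_1)=\lim NA_h=v_d$, and so $\eta\in\mathcal P$.

The sum on the left of \eqref{pairs} is a non-negative, vaguely lower semicontinuous function of the counting measure. So the lower limit of its expectation is at least $v_d\int k_2(z/T)\,d\alpha(z)$. With \eqref{loglower} this gives $F_{k_2}(T)\leq R'$ for every $T\geq1$. By Lemma~\ref{lem6},
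\[
W_d\leq W(\eta)\leq R'\leq W_d,
\]
which proves both assertions.
\end{proof}

\subsection{Lattices and the dimensions $8$ and $24$}

For a lattice $\Lambda\subset\R^d$ let $\zeta_\Lambda(s)$ be the meromorphic continuation of $\sum_{v\in\Lambda\setminus\{0\}}|v|^{-s}$. Let $\Lambda_8$ be the $E_8$ lattice and $\Lambda_{24}$ the Leech lattice, both of covolume one. We need their universal optimality, proved by Cohn, Kumar, Miller, Radchenko and Viazovska \cite{CKMRV}.

\begin{stat}\label{stat2}
Let $d\in\{8,24\}$, and let $k(z)$ be a completely monotone function of $|z|^2$. If $\mathcal C\subset\R^d$ is locally finite and $\#(\mathcal C\cap B_\rho)/|B_\rho|\to1$ as $\rho\to\infty$, then
\[
\liminf_{\rho\to\infty}\frac1{|B_\rho|}\sum_{\substack{y,y'\in\mathcal C\cap B_\rho\\y\neq y'}}k(y-y')\geq\sum_{v\in\Lambda_d\setminus\{0\}}k(v).
\]
\end{stat}

\begin{thm}\label{thm4}
Let $d\geq2$. Every lattice $\Lambda\subset\R^d$ of covolume one satisfies $W_d\leq\zeta_\Lambda'(0)$. For $d=8$ and $d=24$ we have $W_d=\zeta'_{\Lambda_d}(0)$, so that \eqref{main} and \eqref{logexp} hold with
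\[
C_{\log,d}=\zeta'_{\Lambda_d}(0)+\frac1d\ln s_d .
\]
\end{thm}

\begin{proof}
Translating and rotating $\Lambda$ uniformly at random gives a process $\eta_\Lambda\in\mathcal P$. For this process $F_{k_2}(T)$ equals
\[
F^\Lambda(T):=\sum_{v\in\Lambda\setminus\{0\}}k_2(v/T)-\frac{\pi^{d/2}T^d}d-\frac{c_E}2+\ln T .
\]
Let $\vartheta(u):=\sum_{v\in\Lambda}e^{-u|v|^2}$. By Poisson summation, $\vartheta(u)-(\pi/u)^{d/2}$ is exponentially small as $u\to0$. Splitting the Mellin transform of $\vartheta-1$ at $u=T^{-2}$ gives
\begin{multline*}
\Gamma\Big(\frac s2\Big)\zeta_\Lambda(s)=\int_{T^{-2}}^\infty(\vartheta(u)-1)u^{\frac s2}\frac{du}u
+\int_0^{T^{-2}}\Big(\vartheta(u)-\Big(\frac\pi u\Big)^{\frac d2}\Big)u^{\frac s2}\frac{du}u\\
+\frac{2\pi^{d/2}T^{d-s}}{s-d}-\frac{2T^{-s}}s .
\end{multline*}
Since $1/\Gamma(\frac s2)=\frac s2+\frac{c_E}4s^2+\mathcal O(s^3)$, we find
\[
\zeta'_\Lambda(0)=F^\Lambda(T)+\frac12\int_0^{T^{-2}}\Big(\vartheta(u)-\Big(\frac\pi u\Big)^{\frac d2}\Big)\frac{du}u .
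\]
Thus $F^\Lambda(T)\to\zeta'_\Lambda(0)$, and Lemma~\ref{lem6} gives $W_d\leq\zeta'_\Lambda(0)$.

Now let $d\in\{8,24\}$, and take the process $\eta$ of Theorem~\ref{thm3}. It has no multiple points. By the ergodic theorem $\eta(B_\rho)/|B_\rho|$ converges almost surely. The limit is $1$, because the boundedness of $F_{k_1}$ shows that $\Var\eta(B_\rho)=o(|B_\rho|)$ along a sequence $\rho\to\infty$. The function $k_2(z/T)$ is a mixture of Gaussians, so Statement~\ref{stat2} applies to almost every realisation of $\eta$. Taking expectations and using Fatou's lemma, we get
\[
\int k_2(z/T)\,d\alpha(z)\geq\sum_{v\in\Lambda_d\setminus\{0\}}k_2(v/T).
\]
This says $F_{k_2}(T)\geq F^{\Lambda_d}(T)$. Letting $T\to\infty$ gives $W_d=W(\eta)\geq\zeta'_{\Lambda_d}(0)$.
\end{proof}

\begin{remark}
From $\zeta_{\Lambda_8}(s)=240\cdot2^{-s/2}\zeta(\frac s2)\zeta(\frac s2-3)$ and $s_8=\frac{32}{105}\pi^4$ we obtain
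\[
C_{\log,8}=\frac18\ln\frac{32}{105}-60\,\zeta'(-3)=-0.4712\ldots
\]
\end{remark}

\begin{remark}
The recent preprint \cite{OAI} announces Statement~\ref{stat2} for $d=2$ and the triangular lattice. None of the theorems above depends on it. If that result is granted, the proof of Theorem~\ref{thm4} applies unchanged, and \eqref{main} holds on $\mathbb S^2$ with $q_2=c_E-\ln2$ and the constant conjectured in \cite{BHS},
\[
C_{\log,2}=2\ln2+\frac12\ln\frac23+3\ln\frac{\sqrt\pi}{\Gamma(1/3)} .
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} L.~B\'etermin, E.~Sandier, Renormalized energy and asymptotic expansion of optimal logarithmic energy on the sphere, Constr. Approx. 47 (2018) 39--74.

\bibitem{BRV} A.~Bondarenko, D.~Radchenko, M.~Viazovska, Well-separated spherical designs, Constr. Approx. 41 (2015) 93--112.

\bibitem{BHS} J.~S. Brauchart, D.~P. Hardin, E.~B. Saff, The next-order term for optimal Riesz and logarithmic energy asymptotics on the sphere, Contemp. Math. 578 (2012) 31--61.

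\bibitem{BH} J.~S. Brauchart, K.~Hesse, Numerical integration over spheres of arbitrary dimension, Constr. Approx. 25 (2007) 41--71.

\bibitem{BSSW} J.~S. Brauchart, E.~B. Saff, I.~H. Sloan, R.~S. Womersley, QMC designs: optimal order quasi Monte Carlo integration schemes on the sphere, Math. Comp. 83 (2014) 2821--2851.

\bibitem{CKMRV} H.~Cohn, A.~Kumar, S.~D. Miller, D.~Radchenko, M.~Viazovska, Universal optimality of the $E_8$ and Leech lattices and interpolation formulas, Ann. of Math. 196 (2022) 983--1082.

\bibitem{DVJ} D.~J. Daley, D.~Vere-Jones, An Introduction to the Theory of Point Processes, Vols. I and II, 2nd ed., Springer, 2003 and 2008.

\bibitem{GLLW} J.~Geng, Y.~Ling, J.~Li, H.~Wang, Optimal quadrature errors and sampling numbers for Sobolev spaces with logarithmic perturbation on spheres, arXiv:2401.16199.

\bibitem{GS} P.~J. Grabner, T.~A. Stepanyuk, Upper and lower estimates for numerical integration errors on spheres of arbitrary dimension, J. Complexity 53 (2019) 113--132.

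\bibitem{HSSS} D.~P. Hardin, E.~B. Saff, B.~Z. Simanek, Y.~Su, Next order energy asymptotics for Riesz potentials on flat tori, arXiv:1511.01552.

\bibitem{HKNV} A.~Hinrichs, D.~Krieg, E.~Novak, J.~Vyb\'iral, Lower bounds for integration and recovery in $L_2$, J. Complexity 72 (2022) 101662.

\bibitem{KV} D.~Krieg, J.~Vyb\'iral, New lower bounds for the integration of periodic functions, arXiv:2302.02639.

\bibitem{KS} A.~B.~J. Kuijlaars, E.~B. Saff, Asymptotics for minimal discrete energy on the sphere, Trans. Amer. Math. Soc. 350 (1998) 523--538.

\bibitem{Le} T.~Lebl\'e, Logarithmic, Coulomb and Riesz energy of point processes, J. Stat. Phys. 162 (2016) 887--923.

\bibitem{LLS} M.~Lewin, E.~H. Lieb, R.~Seiringer, Statistical mechanics of the uniform electron gas, J. \'Ec. polytech. Math. 5 (2018) 79--116.

\bibitem{OAI} OpenAI, Universal optimality of the triangular lattice, preprint, September 2026, github.com/openai/math.

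\bibitem{PS} M.~Petrache, S.~Serfaty, Crystallization for Coulomb and Riesz interactions as a consequence of the Cohn--Kumar conjecture, Proc. Amer. Math. Soc. 148 (2020) 3047--3057.

\bibitem{SS} E.~Sandier, S.~Serfaty, From the Ginzburg--Landau model to vortex lattice problems, Comm. Math. Phys. 313 (2012) 635--743.

\bibitem{St} T.~Stepaniuk, Estimates for discrete energies on spheres of arbitrary dimension, arXiv:2612.02915.

\bibitem{Sto} K.~B. Stolarsky, Sums of distances between points on a sphere. II, Proc. Amer. Math. Soc. 41 (1973) 575--582.

\bibitem{Sz} G.~Szeg\H{o}, Orthogonal Polynomials, 4th ed., American Mathematical Society, 1975.

\bibitem{V} J.~Vyb\'iral, A variant of Schur's product theorem and its applications, Adv. Math. 368 (2020) 107140.

\end{thebibliography}

\end{document}
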